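\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bF}{\mathbf F}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathrm{ind}_D}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Uniqueness of the Lawson M\"obius band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Lawson band is the only minimal M\"obius band in $\Sph^3$ bounded by a great circle that is either embedded or of Morse index at most three. The index bound is sharp. This proves two conjectures of Bernstein and Ketover.
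\end{abstract}
\maketitle

\section{Introduction}
Fix the great circle
$$
C=\set{x_3=x_4=0}\cap\Sph^3\subset\Real^4=\mathbb C^2 .
$$
A \emph{minimal surface bounded by $C$} is a smooth minimal immersion of a compact connected surface into $\Sph^3$ whose restriction to the boundary is an embedding onto $C$. For such a surface $\Sigma$, we write $\ind(\Sigma)$ for the Morse index with respect to variations that fix the boundary. The \emph{Euler number} $e(\Sigma)$ is the number of turns the conormal makes in the $x_3x_4$-plane along $C$. The phrase \emph{up to symmetry} means up to reparameterization and an isometry of $\Sph^3$ preserving $C$.

For each even $k\geq2$, Lawson \cite{Lawson} found a ruled minimal M\"obius band $\bar\tau_{1,k}$ bounded by $C$ with $|e|=k$, namely
\begin{equation}\label{Ruled}
(x,y)\mapsto(\cos x\,e^{iy},\ \sin x\,e^{iky}),\qquad 0\leq x\leq\pi,\quad 0\leq y<\pi .
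\end{equation}
The \emph{Lawson band} $\Sigma_{LB}=\bar\tau_{1,2}$ is embedded and has index two, which is the least index possible for a surface other than a hemisphere \cite{BKindex}. Guided by the theorems of Urbano \cite{Urbano} and Brendle \cite{Brendle} on the Clifford torus, Bernstein and Ketover proposed three characterizations of it.

\begin{conj}[{\cite[Conjecture 1.1]{BKindex}}]\label{FullConj}
Up to symmetry, the hemisphere and $\Sigma_{LB}$ are the only minimal surfaces bounded by $C$ of index at most two.
\end{conj}
\begin{conj}[{\cite[Conjecture 1.2]{BKindex}}]\label{IndexConj}
Up to symmetry, $\Sigma_{LB}$ is the only minimal M\"obius band bounded by $C$ of index two.
\end{conj}
\begin{conj}[{\cite[Conjecture 3]{BKwill}}]\label{EmbConj}
Up to symmetry, $\Sigma_{LB}$ is the only embedded minimal M\"obius band bounded by $C$.
\end{conj}

The closest earlier work is \cite{BKindex}. Its Theorems 1.3 and 1.4 give the conclusion of Conjecture \ref{IndexConj} under any one of three extra hypotheses: the nullity is one, the conormal turns with speed at least one, or the band contains two meridians (half great circles orthogonal to $C$). That paper also confines any counterexample to a finite dimensional family. We remove the extra hypotheses, extend the conclusion to the optimal range of the index, and prove Conjecture \ref{EmbConj} as well.

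\begin{thm}\label{MainThm}
Let $\Sigma$ be a minimal M\"obius band bounded by $C$.
\begin{enumerate}
\item The Euler number is even and non-zero, and $\ind(\Sigma)\geq|e(\Sigma)|$. Equality holds for every $\bar\tau_{1,k}$.
\item If $\ind(\Sigma)\leq3$, then, up to symmetry, $\Sigma=\Sigma_{LB}$.
\item If $\Sigma$ is embedded, then, up to symmetry, $\Sigma=\Sigma_{LB}$.
\end{enumerate}
\end{thm}
Since $\bar\tau_{1,4}$ has index four, the bound in Item (2) cannot be raised. The theorem is assembled from the results of the later sections as follows.
\begin{proof}
Put $k=|e(\Sigma)|$. Lemma \ref{BdryLem} gives $k\geq1$ and Lemma \ref{NodalLem} gives $\ind(\Sigma)\geq k$. Proposition \ref{DeformProp} places $\Sigma$ in a connected family of minimal M\"obius bands with $|e|=k$. The family contains a band $\Sigma_*$ that is symmetric about an arc of a great circle and has $\ind(\Sigma_*)\leq\ind(\Sigma)$. By Lemma \ref{MeridianLem}, $k$ is even, the arc has length $m\pi$, and the normal turns along it through the angle $m'\pi$, where $m$ and $m'$ are odd. Together with Proposition \ref{RuledProp}, this proves Item (1).

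Lemmas \ref{MeridianLem} and \ref{NodalLem} give
$$
\ind(\Sigma_*)\geq\max\set{k+m'-1,\ m+1}.
$$
So $\ind(\Sigma)\leq3$ forces $k=2$ and $m=m'=1$. Suppose instead that $\Sigma$ is embedded. Embeddedness is an open condition in the family, and it is closed by Proposition \ref{ClosedProp}. Hence $\Sigma_*$ is embedded, and so $m=1$. Lemmas \ref{MeridianLem}, \ref{NodalLem} and \ref{TwoPieceLem} give $k+m'-1\leq2$, so again $k=2$ and $m'=1$.

In both cases Proposition \ref{RigidProp} shows that $\Sigma_*$ is the Lawson band. By Proposition \ref{DeformProp}(3), so is $\Sigma$.
\end{proof}

Theorem \ref{MainThm} identifies the minimizer in \cite{BKwill}. Write $\mathcal W(\Sigma)=\int_\Sigma(1+\frac14|\mathbf H|^2)$ for the Willmore energy.
\begin{cor}\label{WillmoreCor}
Up to symmetry, $\Sigma_{LB}$ is the only minimal M\"obius band bounded by $C$ with area less than $6\pi$. Every $C^2$ immersed M\"obius band $\Sigma\subset\Sph^3$ whose boundary is embedded onto $C$ satisfies
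$$
\mathcal W(\Sigma)\geq\mathrm{Area}(\Sigma_{LB})\approx4.84\pi ,
$$
and equality holds only for conformal images of $\Sigma_{LB}$.
\end{cor}
\begin{proof}
A minimal surface bounded by $C$ with area less than $6\pi$ is embedded \cite[Section 2.1]{BKwill}, so the first claim follows from Item (3). By \cite[Theorem 1.2]{BKwill}, $\mathcal W(\Sigma)$ is at least the least area of a minimal M\"obius band bounded by $C$, with equality only for conformal images of bands of least area.
\end{proof}
The inequality is \cite[Conjecture 4]{BKwill}. Through \cite{BKwill} it depends on a min-max theory which is announced there as a separate article. Theorem \ref{MainThm} does not depend on that theory.

We do not settle Conjecture \ref{FullConj}. The orientable case and the case of embedded punctured Klein bottles are in \cite{BKindex}. After Theorem \ref{MainThm}, what remains open is the case of immersed surfaces with at least two cross-caps and of embedded surfaces with at least three.

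The proof uses the finite type theory of the sinh-Gordon equation, due to Pinkall--Sterling \cite{PS} and Hitchin \cite{Hitchin}, which was applied to this problem in \cite[Appendix A]{BKindex}. We use the commuting flows of Burstall--Ferus--Pedit--Pinkall \cite{BFPP}. The idea that isospectral flows preserve embeddedness is due, in other settings, to Hauswirth--Kilian--Schmidt \cite{HKS1,HKS2}. Here we show that the flows also preserve the index, and that they lead to a band with a reflection symmetry. On such a band the Lax pair restricts to a real system along two transverse great circles. Comparing the periodic spectra of the two systems then determines the surface.

\section{Basic observations}
From now on $\Sigma$ is a minimal M\"obius band bounded by $C$, and $k=|e(\Sigma)|$.

\subsection{Notation}
We use the coordinates of \cite[Appendix A]{BKindex}, with a different scaling. Uniformize the orientation cover of $\Sigma$ and apply Schwarz reflection \cite{Lawson}. This gives $L_1,L_2>0$ and a real analytic conformal minimal immersion $\bF:\Real^2\to\Sph^3$ with
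\begin{equation}\label{Symm}
\bF\circ\zeta=\bF,\qquad \bF\circ\rho=\mathcal R_C\circ\bF .
\end{equation}
Here $\zeta(x,y)=(L_1-x,y+L_2)$, $\rho(x,y)=(-x,y)$, and $\mathcal R_C$ is the half-turn about $C$. The band $\Sigma$ is the quotient of $[0,L_1]\times\Real$ by $\zeta$.

The Hopf differential of $\bF$ is doubly periodic and hence constant. It is non-zero, because a M\"obius band does not immerse in $\Sph^2$. The second fundamental form $A$ has $A(\partial_y,\partial_y)=0$, because $\set{x=0}$ maps to a geodesic. After scaling the coordinates and choosing the unit normal $\bn$, the metric is $e^{2\omega}(dx^2+dy^2)$ and
\begin{equation}\label{Weingarten}
\bn_x=-e^{-2\omega}\bF_y,\qquad \bn_y=-e^{-2\omega}\bF_x .
\end{equation}
In particular $|A|^2=2e^{-4\omega}>0$. With $\Delta_0=\partial_x^2+\partial_y^2$, the Gauss equation is
\begin{equation}\label{SG}
\Phi[\omega]:=\Delta_0\omega+2\sinh2\omega=0 .
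\end{equation}
By \eqref{Symm}, $\omega$ is even in $x$ and is periodic under the lattice $\Lambda$ generated by $(L_1,\pm L_2)$. The data $(\omega,L_1,L_2)$ determine $\Sigma$ up to symmetry.

The second variation of area is $Q(f)=\int_\Sigma|\nabla f|^2-(|A|^2+2)f^2$. By odd reflection, normal fields vanishing on $\partial\Sigma$ correspond to functions on $\Real^2/\Lambda$ that are odd in $x$. Therefore $\ind(\Sigma)$ is the number of negative eigenvalues of $-\cL_\omega$ on such functions, where
$$
\cL_\omega=\Delta_0+4\cosh2\omega
$$
is the linearization of $\Phi$.

We choose the ambient coordinates so that at the origin
$$
(\bF,\ e^{-\omega}\bF_y,\ e^{-\omega}\bF_x,\ \bn)=(\be_1,\be_2,\be_3,\be_4).
$$
The components of $\bF$ and $\bn$ satisfy $\Delta_\Sigma x_i=-2x_i$ and $\Delta_\Sigma n_i=-|A|^2n_i$. The functions $x_3,x_4,n_1,n_2$ vanish on $\partial\Sigma$, and so do the conormal derivatives of $x_1$ and $x_2$. A \emph{critical zero} of a function is an interior point of $\Sigma$ at which both the function and its differential vanish.

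\subsection{The boundary and the axis of a symmetry}
\begin{lem}\label{BdryLem}
Let $s(y)=\int_0^ye^{\omega(0,t)}dt$ and $\vartheta(y)=\int_0^ye^{-\omega(0,t)}dt$. Then $s(2L_2)=2\pi$ and $\vartheta(2L_2)=2\pi k$, so $k\geq1$. Moreover,
\begin{equation}\label{Balance}
\int_0^{2L_2}e^{i(s-\vartheta)}s'\,dy=0 .
\end{equation}
\end{lem}
\begin{proof}
Along $x=0$ we have $\bF=\cos s\,\be_1+\sin s\,\be_2$, and \eqref{Weingarten} gives $e^{-\omega}\bF_x=\cos\vartheta\,\be_3+\sin\vartheta\,\be_4$. This proves the first claim. Green's formula gives $\int_{\partial\Sigma}x_i\,\partial_\nu x_j=0$ for $i\in\set{1,2}$ and $j\in\set{3,4}$, which implies \eqref{Balance}.
\end{proof}

\begin{lem}\label{MeridianLem}
Suppose $\omega$ is even in $y$, and define $m,m'$ by
$$
m\pi=\int_0^{L_1}e^{\omega(x,0)}dx,\qquad m'\pi=\int_0^{L_1}e^{-\omega(x,0)}dx .
$$
Then $m$ and $m'$ are odd integers and $k$ is even. The function $x_4$ has at least $m'-1$ critical zeros and $n_1$ has at least $m-1$. If $m>1$, the interior of $\Sigma$ meets $C$.
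\end{lem}
\begin{proof}
Since $\omega_y(x,0)=0$ and $A(\partial_x,\partial_x)=0$, the line $y=0$ maps to a great circle. Put $\alpha(x)=\int_0^xe^{\omega(t,0)}dt$ and $\alpha'(x)=\int_0^xe^{-\omega(t,0)}dt$. By \eqref{Weingarten}, along this line
\begin{gather*}
\bF=\cos\alpha\,\be_1+\sin\alpha\,\be_3,\qquad \bn=\cos\alpha'\,\be_4-\sin\alpha'\,\be_2,\\
e^{-\omega}\bF_y=\cos\alpha'\,\be_2+\sin\alpha'\,\be_4 .
\end{gather*}
As $\omega$ is even in $y$, we have $s(L_2)=\pi$ and $\vartheta(L_2)=k\pi$. So at $(0,L_2)$ the triple $(\bF,e^{-\omega}\bF_y,e^{-\omega}\bF_x)$ equals $(-\be_1,-\be_2,(-1)^k\be_3)$. By \eqref{Symm}, at $(L_1,0)$ it equals $(-\be_1,-\be_2,-(-1)^k\be_3)$. Comparison with the displayed formulas shows that $m$ and $m'$ are odd and that $k$ is even.

Both $x_4$ and $n_1$ vanish along $y=0$, and there $\partial_yx_4=e^{\omega}\sin\alpha'$ and $\partial_yn_1=e^{-\omega}\sin\alpha$. This gives the critical zeros. Finally, $\bF(x,0)\in C$ when $\alpha(x)=\pi$.
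\end{proof}

\section{Nodal sets and some consequences}
For a unit vector $a$ in the $x_3x_4$-plane let $f_a=\bF\cdot a$. The following count is of the kind used in \cite{Rossman} and \cite[Section 3]{BKindex}.

\begin{lem}\label{NodalLem}
If $f_a$ has $c$ critical zeros, then it has at least $k+c$ nodal domains, and $\ind(\Sigma)\geq k+c$. If $n_1$ has $c$ critical zeros, then $\ind(\Sigma)\geq c+2$.
\end{lem}
\begin{proof}
Both functions solve Schr\"odinger equations on $\Real^2$, so their nodal sets descend to finite graphs $Z\subset\Sigma$ containing $\partial\Sigma$. A critical zero is a vertex of degree at least four. A simple zero of the conormal derivative is a vertex of degree three. The conormal derivative of $f_a$ has exactly $2k$ zeros, all simple, by the proof of Lemma \ref{BdryLem}. That of $n_1$ has exactly two, both simple, by \eqref{Weingarten}. Since $\chi(\Sigma)=0$, the nodal domains $\Omega$ satisfy
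$$
\sum_\Omega\chi(\Omega)=-\chi(Z)=\sum_{\text{vertices }p}\Big(\frac{\deg p}{2}-1\Big).
$$
Now $\chi(\Omega)\leq1$, with equality only for disks. So at least $k+c$ nodal domains of $f_a$ are disks, and at least $1+c$ nodal domains of $n_1$ are disks.

A disk $\Omega$ is two-sided. If it is a nodal domain of $f_a$, then $f_a1_\Omega$ defines a normal field with $Q=-\int_\Omega|A|^2f_a^2<0$. These fields have disjoint supports up to null sets, so $\ind(\Sigma)\geq k+c$.

For $n_1$, consider the form $Q+2\|\cdot\|_{L^2}^2$. It vanishes on the span of the normal fields $n_11_\Omega\,\bn$, and $n_2\bn$ lies in its kernel. The field $n_2\bn$ is not in that span. Otherwise, by analyticity, $n_2$ would be a multiple of $n_1$, and their conormal derivatives show that it is not. Hence $Q=-2\|\cdot\|^2_{L^2}$ on a space of dimension at least $c+2$.
\end{proof}

Next we need Ros's two-piece property \cite{Ros}. For embedded $\Sigma$ it appears as \cite[Theorem 2.5]{BKindex}. We use it under a weaker hypothesis, so we include the argument.

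Let $H=\set{p\in\Sph^3:p\cdot a>0}$, and let $\Gamma\subset H$ be a connected, properly embedded minimal surface of finite area. It separates $H$ and is two-sided. The function $\varphi_\epsilon=(f_a-\epsilon)_+\geq0$ has compact support in $\Gamma$, and
\begin{equation}\label{Cutoff}
\int_\Gamma|\nabla\varphi_\epsilon|^2-2\varphi_\epsilon^2=2\epsilon\int_\Gamma\varphi_\epsilon\to0\quad\text{as }\epsilon\to0 .
\end{equation}
So unless $\Gamma$ is totally geodesic, its area can be decreased by a compactly supported variation to either prescribed side.

\begin{lem}\label{TwoPieceLem}
If the immersion is injective on the part of $\Sigma$ that maps into $\Sph^3\setminus C$, then each $f_a$ has at most two nodal domains.
\end{lem}
\begin{proof}
It suffices to show that $\set{f_a>0}$ is connected. Suppose it has two components $\Gamma_1,\Gamma_2$. Let $O_i$ be the component of $H\setminus\Gamma_i$ that misses the other surface. The $O_i$ have disjoint closures in $H$. Let $P$ have least perimeter in $\Sph^3$ among sets with $O_1\subset P\subset H\setminus O_2$.

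The obstacles minimize perimeter in small balls of $H$. By the usual inequality for the perimeters of unions and intersections, so does $P$. Thus $\partial P\cap H$ is a non-empty, smooth, properly embedded minimal surface of finite area. By the maximum principle, a component $S$ of it either equals some $\Gamma_i$ or misses both. In either case variations of $S$ to one side are admissible, so $S$ is totally geodesic by \eqref{Cutoff}. Hence $S=H\cap\set{p\cdot b=0}$ for some $b$ not parallel to $a$, and $S$ misses $\Gamma_1$.

We may assume $h=\bF\cdot b>0$ on $\Gamma_1$. Since $\Delta h=-2h$, the left side of \eqref{Cutoff} on $\Gamma_1$ equals $\int_{\Gamma_1}h^2|\nabla(\varphi_\epsilon/h)|^2$. Letting $\epsilon\to0$ shows that $f_a/h$ is constant. Then $\Gamma_1$ lies in a great sphere, which contradicts $|A|>0$.
\end{proof}

\begin{prop}\label{ClosedProp}
If $\Sigma$ is a smooth limit of embedded minimal M\"obius bands $\Sigma_j$ bounded by $C$, and $k\geq2$, then $\Sigma$ is embedded.
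\end{prop}
\begin{proof}
Fix $a$. Two local sheets of $\Sigma$ that meet in $H$ must coincide. Otherwise they would cross, by the maximum principle, and so would the sheets of $\Sigma_j$. Thus $\set{f_a>0}$ is a finite cover of a properly embedded minimal surface in $H$.

Suppose a component $\Gamma$ of this surface is covered more than once. Over each compact domain in $\Gamma$, the surface $\Sigma_j$ then contains two disjoint ordered graphs. By the Harnack inequality, their normalized difference subconverges to a positive Jacobi function. This makes $\Gamma$ stable, contradicting \eqref{Cutoff}. As $a$ is arbitrary, Lemma \ref{TwoPieceLem} applies to $\Sigma$.

Since $k\geq2$, Lemmas \ref{NodalLem} and \ref{TwoPieceLem} show that no $f_a$ has a critical zero. So the map $(x_3,x_4):\Sigma\to\Real^2$ has invertible differential at each of its interior zeros. Such a zero would persist on $\Sigma_j$, whose interior misses $C$. Hence the interior of $\Sigma$ misses $C$, and $\Sigma$ is embedded.
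\end{proof}

\section{Isospectral deformations and symmetry}
The goal of this section is the following.
\begin{prop}\label{DeformProp}
There is a connected family of minimal M\"obius bands bounded by $C$, continuous in the $C^\infty$ topology and with $L_1$, $L_2$ and $k$ fixed, which contains $\Sigma$ and a band $\Sigma_*$ with the following properties.
\begin{enumerate}
\item The conformal factor $\omega_*$ of $\Sigma_*$ is even in $y$.
\item $\ind(\Sigma_*)\leq\ind(\Sigma)$.
\item If $\omega_*(0,\cdot)$ is constant, then $\omega=\omega_*$.
\end{enumerate}
\end{prop}
The first three subsections recall the constructions of \cite{PS,Bobenko,BFPP}. We give proofs because we must track the reflection symmetry, and because Lemma \ref{FormalLem}(1) is needed for functions that do not solve \eqref{SG}.

\subsection{The Lax pair}
Let $z=x+iy$, let $\mu\in\mathbb C^*$ be a parameter, and put $\lambda=\mu^2$. Set
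$$
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
For a smooth real function $\omega$ define
\begin{align*}
U&=\tfrac12\omega_z\sigma+\mu U_1,& U_1&=\tfrac i2(e^\omega\sigma_--e^{-\omega}\sigma_+),\\
V&=-\tfrac12\omega_{\bar z}\sigma+\mu^{-1}V_1,& V_1&=\tfrac i2(e^\omega\sigma_+-e^{-\omega}\sigma_-).
\end{align*}
Then $U_1^2=\frac14I$, $V_1=-U_1^\dagger$, and
\begin{equation}\label{Curv}
U_{\bar z}-V_z+[U,V]=\tfrac14\Phi[\omega]\,\sigma .
\end{equation}
In real coordinates $U\,dz+V\,d\bar z=X\,dx+Y\,dy$, where
\begin{gather}
X=-\tfrac i2\omega_y\sigma+B_\omega(-i\mu),\qquad Y=\tfrac i2\omega_x\sigma+B_\omega(\mu),\label{XY}\\
B_v(\mu)=\frac12\begin{pmatrix}0&\mu^{-1}e^v+\mu e^{-v}\\-\mu^{-1}e^{-v}-\mu e^v&0\end{pmatrix}.\notag
\end{gather}

When $\omega$ solves \eqref{SG}, let $\Psi_\mu$ solve $d\Psi_\mu=(X\,dx+Y\,dy)\Psi_\mu$ with $\Psi_\mu(0)=I$. It lies in $SU(2)$ for $|\mu|=1$. If $\omega$ is $\Lambda$-periodic, the \emph{monodromies} $M_\tau(\mu)=\Psi_\mu(\tau)$, $\tau\in\Lambda$, form a representation of $\Lambda$, and $\Psi_\mu(p+\tau)=\Psi_\mu(p)M_\tau(\mu)$.

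Identify $\Sph^3$ with $SU(2)$, put $G=\mathrm{diag}(e^{-i\pi/4},e^{i\pi/4})$, and define
\begin{equation}\label{Sym}
\bF=\Psi_1^{-1}G\Psi_i,\qquad\bn=\Psi_1^{-1}i\sigma G\Psi_i .
\end{equation}
Differentiation gives $\bF_z=-ie^\omega\Psi_1^{-1}\sigma_-G\Psi_i$ and $\bn_z=ie^{-2\omega}\bF_{\bar z}$. So $\bF$ is an immersion with metric $e^{2\omega}|dz|^2$ that satisfies \eqref{Weingarten}. Its frame at the origin does not depend on $\omega$, and we take that frame as $(\be_1,\dots,\be_4)$. The image of $\bF$ spans $\Real^4$, and
\begin{equation}\label{Period}
\bF(p+\tau)=M_\tau(1)^{-1}\bF(p)M_\tau(i).
\end{equation}
Hence $\tau$ is a period of $\bF$ exactly when $M_\tau(1)=M_\tau(i)=\pm I$.

\subsection{Killing fields}
A \emph{twisted series} is a formal series $\xi=\sum_{j\leq d}\xi_j\mu^j$ of traceless matrices, with $\xi_j$ diagonal for even $j$ and off-diagonal for odd $j$. A \emph{Killing field} of $\omega$ is a twisted series with smooth coefficients such that $\xi_z=[U,\xi]$ and $\xi_{\bar z}=[V,\xi]$. It is \emph{polynomial} if it has finitely many terms. By a \emph{universal polynomial} we mean a polynomial in $e^{\pm\omega},\omega_z,\omega_{zz},\dots$ with constant coefficients that do not depend on $\omega$.

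\begin{lem}\label{FormalLem}
For every smooth real $\omega$ there is a twisted series
$$
R=\mu U_1+\omega_z\sigma+\sum_{j<0}R_j\mu^j ,
$$
whose coefficients have universal polynomials as entries, with $R_z=[U,R]$ and $R^2=\frac14\mu^2I$. Let $r_j$ be the upper left entry of $R_j$.
\begin{enumerate}
\item There are linear differential operators $\mathcal D_j$, with universal polynomials as coefficients, such that $\cL_\omega r_j=\mathcal D_j\Phi[\omega]$.
\item If $\Phi[\omega]=0$, then $R$ is a Killing field. Every Killing field is $cR$ for a scalar series $c$ in $\lambda$ with constant coefficients.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R=r\sigma+p\sigma_++q\sigma_-$ and $p_\pm=e^\omega p\pm e^{-\omega}q$. The equation $R_z=[U,R]$ reads
$$
r_z=-\tfrac i2\mu p_+,\qquad(p_+)_z=2\omega_zp_-+2i\mu r,\qquad(p_-)_z=2\omega_zp_+ .
$$
The condition on $R^2$ holds if $p_-=-i\mu\big(1-\mu^{-2}(4r^2+p_+^2)\big)^{1/2}$. This relation and the first two equations determine the coefficients recursively, starting from $p_-=-i\mu+\cdots$ and $r=\omega_z+\cdots$. The third equation follows by differentiating the relation.

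Put $W=R_{\bar z}-[V,R]$. By \eqref{Curv},
\begin{equation}\label{Weq}
W_z-[U,W]=\tfrac14\Phi[\omega]\,[\sigma,R],\qquad\tr(WR)=0 .
\end{equation}
These equations express $[U_1,W_j]$ and $\tr(U_1W_j)$ in terms of $\Phi[\omega]$ and the $W_i$ with $i>j$. A traceless matrix is determined linearly by its commutator and its trace pairing with $U_1$. By descending induction, each $W_j$ is a linear combination of $\Phi[\omega]$ and its $z$-derivatives, with universal coefficients. Differentiating $r_z=-\frac i2\mu p_+$ in $\bar z$ gives
$$
\cL_\omega r=-2i\mu\,(e^\omega W^{12}+e^{-\omega}W^{21}),
$$
where $W^{12},W^{21}$ are the off-diagonal entries of $W$. This proves (1).

If $\Phi[\omega]=0$, then $W=0$. For any Killing field $\xi$, the series $c=\tr(\xi R)/\tr R^2$ is constant. Then $\xi-cR$ solves the homogeneous form of \eqref{Weq}, and so it vanishes.
\end{proof}

For a twisted Laurent polynomial put $\xi^*=\sum\xi_j^\dagger\mu^{-j}$, and let $\bar\xi=\sum\bar\xi_j\mu^j$. For odd $d\geq1$, let $\mathcal P_d$ be the set of twisted Laurent polynomials $\xi=\sum_{|j|\leq d}\xi_j\mu^j$ such that
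$$
\xi^*=-\xi,\qquad\xi_d=\tfrac12(e^{-v}\sigma_+-e^{v}\sigma_-)\ \text{ for some real }v=v(\xi).
$$
For even $j$ we write $\xi_j=u_j\sigma$.

\begin{lem}\label{PKFLem}
The conformal factor $\omega$ of $\Sigma$ has a Killing field $\xi$ with values in some $\mathcal P_d$, such that $v(\xi)=\omega$ and $\xi(0,0)$ has real coefficients.
\end{lem}
\begin{proof}
The functions $r_0,r_{-2},\dots$ lie in the finite dimensional kernel of $\cL_\omega$ on $\Real^2/\Lambda$. So there is a non-zero polynomial $c(\lambda)$ for which the $\mu^0$ coefficient of $cR$ vanishes. The Killing equations only couple adjacent coefficients. Hence the part $\eta$ of $cR$ with positive powers of $\mu$ is itself a Killing field. Scale it so that its top coefficient is $iU_1$.

Since $U^*=-V$, the polynomial $\xi=\eta-\eta^*$ is a Killing field with values in some $\mathcal P_d$. By \eqref{XY} and the evenness of $\omega$ in $x$, so is $\bar\xi\circ\rho$. Their average has the required properties.
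\end{proof}

\subsection{Commuting flows}
The Lie algebra of twisted Laurent polynomials is the direct sum of two real subalgebras. One is $\set{\eta^*=-\eta}$. The other, $\mathfrak b$, consists of the elements with no positive powers and with real constant term. Let $\Pi$ be the projection onto the first along $\mathfrak b$. For even $j$ with $0\leq j<d$, and $c\in\mathbb C$, consider
\begin{equation}\label{Flow}
\dot\xi=[Z,\xi],\qquad Z=\Pi(c\mu^{-j}\xi).
\end{equation}
Since $[Z,\xi]=[Z-c\mu^{-j}\xi,\xi]$ and $Z-c\mu^{-j}\xi\in\mathfrak b$, this is a flow on $\mathcal P_d$. The $\mu^d$ coefficient gives
\begin{equation}\label{vdot}
\dot v=2\,\mathrm{Re}(cu_j).
\end{equation}
The flow preserves $\det\xi(\mu)$, which is the squared norm of $\xi(\mu)\in\mathfrak{su}(2)$ when $|\mu|=1$. So the flows are complete, and their joint orbits have compact closure in $\mathcal P_d$.

Let $Z=\Pi(f\xi)$ and $Z'=\Pi(f'\xi)$ generate two such flows, with times $t$ and $t'$. Then
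\begin{equation}\label{ZC}
\partial_{t'}Z-\partial_tZ'+[Z,Z']=\Pi\,[Z-f\xi,\ Z'-f'\xi]=0 ,
\end{equation}
and it follows that the flows commute.

Use $x$ and $y$ as the times of the flows with $j=d-1$ and $c=-i$, $c=1$ respectively. An initial value $\xi\in\mathcal P_d$ then gives a map $\xi(x,y)$ and a function $\omega^\xi=v(\xi(x,y))$. By \eqref{vdot}, $u_{d-1}=i\omega^\xi_z$, so the two generators are the matrices $X$ and $Y$ of $\omega^\xi$. By \eqref{ZC}, $\omega^\xi$ solves \eqref{SG}, and $\xi(x,y)$ is a Killing field for it. Conversely, by Lemma \ref{FormalLem}(2), a Killing field of a solution $\omega$ with values in $\mathcal P_d$ and $v(\xi)=\omega$ has $u_{d-1}=i\omega_z$. It therefore arises in this way from its value at the origin.

This uniqueness and \eqref{XY} give two symmetry criteria.
\begin{itemize}
\item[(a)] If $\xi=\bar\xi$, then $\omega^\xi$ is even in $x$. Indeed, $\bar\xi(-x,y)$ is a Killing field of $\omega^\xi(-x,y)$ with the same initial value.
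\item[(b)] If $\xi=-\sigma\bar\xi\sigma$, then $\omega^\xi$ is even in $y$. Indeed, $-\sigma\bar\xi(x,-y)\sigma$ is a Killing field of $\omega^\xi(x,-y)$ with the same initial value.
\end{itemize}

\subsection{Proof of Proposition \ref{DeformProp}}
Let $\xi^0$ be the value at the origin of the Killing field of Lemma \ref{PKFLem}. Let $\mathcal O$ be its orbit under all the flows \eqref{Flow} with $c=1$, and let $\mathcal K$ be the closure of $\mathcal O$. Then $\mathcal K$ is compact, connected and invariant under these flows. Its elements have real coefficients.

\smallskip
\emph{Step 1: each $\xi\in\mathcal K$ gives a M\"obius band.}
By Lemma \ref{FormalLem}(2), $\xi^0(x,y)$ is $\Lambda$-periodic. As the flows commute, the same holds for all $\xi\in\mathcal K$. So $\omega^\xi$ is $\Lambda$-periodic, and by (a) it is even in $x$. Along a flow, \eqref{ZC} gives $\partial_t\Psi_\mu=Z\Psi_\mu-\Psi_\mu Z(0)$, and so $\partial_tM_\tau=[Z(0),M_\tau]$. Thus the condition $M_\tau(1)=M_\tau(i)=\pm I$ for $\tau=(0,2L_2)$ holds on all of $\mathcal K$. That is, the immersions $\bF^\xi$ given by \eqref{Sym} all have the period $(0,2L_2)$.

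As $\omega^\xi$ is even in $x$, the line $x=0$ maps onto $C$ and $\bF^\xi\circ\rho=\mathcal R_C\circ\bF^\xi$. The map $\zeta$ is $\rho$ followed by a translation in $\Lambda$. So by \eqref{Period}, $\bF^\xi\circ\zeta=T^\xi\circ\bF^\xi$ for some $T^\xi\in SO(4)$ that is continuous in $\xi$. Since $\zeta^2$ is translation by $(0,2L_2)$, $T^\xi$ is an involution. It is the identity at $\xi^0$, and hence on the connected set $\mathcal K$.

Thus $\bF^\xi$ defines a minimal M\"obius band $\Sigma^\xi$ whose boundary covers $C$. The degree of this cover and the winding number of the conormal are continuous in $\xi$, hence constant. So $\Sigma^\xi$ is bounded by $C$ and has $|e|=k$.

\smallskip
\emph{Step 2: the index is constant on $\mathcal O$.}
Consider one of the flows, with time $t$. By Lemma \ref{FormalLem}(2), $\xi(x,y)=cR$. The series $c$ is determined by $\det\xi$ and by its leading term $i\mu^{d-1}$, so it does not depend on $t$. By \eqref{vdot}, $\partial_t\omega=P[\omega]$, where $P$ is the real part of a fixed finite linear combination of the $r_j$. Lemma \ref{FormalLem}(1) gives an identity
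$$
\cL_\omega P[\omega]=\mathcal D\,\Phi[\omega],
$$
valid for \emph{all} smooth real $\omega$, where $\mathcal D$ is a linear differential operator depending on $\omega$. Linearize it at a solution of \eqref{SG} in a direction $f$. With $P'$ the linearization of $P$, we get
$$
8\sinh(2\omega)P[\omega]\,f+\cL_\omega P'f=\mathcal D\cL_\omega f .
$$
The first term is $(\partial_t\cL_\omega)f$. So the Jacobi operator evolves by an equation of the type introduced by Manakov \cite{Manakov}:
\begin{equation}\label{Triple}
\partial_t\cL_\omega=\mathcal D\cL_\omega-\cL_\omega P' .
\end{equation}

The function $\omega$ is real analytic in $(x,y,t)$. Hence the eigenvalues $\beta(t)$ of $-\cL_\omega$ on the $x$-odd functions of $\Real^2/\Lambda$, and their unit eigenfunctions $f(t)$, form analytic branches \cite[Chapter VII]{Kato}. By \eqref{Triple},
$$
\dot\beta=-\langle f,(\partial_t\cL_\omega)f\rangle_{L^2}=\beta\,\langle f,(\mathcal D-P')f\rangle_{L^2}.
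$$
The last factor is locally bounded in $t$, by elliptic estimates. So each branch either vanishes identically or never vanishes, and the index is constant on $\mathcal O$. The index is lower semicontinuous, and therefore $\ind(\Sigma^\xi)\leq\ind(\Sigma)$ for all $\xi\in\mathcal K$.

\smallskip
\emph{Step 3: the choice of $\Sigma_*$.}
Let $\xi_*$ maximize $v$ on $\mathcal K$, and put $\Sigma_*=\Sigma^{\xi_*}$. By \eqref{vdot}, $\mathrm{Re}\,u_j=0$ at $\xi_*$ for all $j\geq0$. Since $\xi_*$ has real coefficients and $\xi_*^*=-\xi_*$, all the $u_j$ vanish. So $\xi_*$ is real and off-diagonal, and (b) gives Item (1). Item (2) follows from Step 2.

Translation in $y$ is one of the flows with $c=1$, so $\omega(0,y)\leq\omega_*(0,0)$ for all $y$. By Lemma \ref{BdryLem}, $e^{\omega(0,\cdot)}$ and $e^{\omega_*(0,\cdot)}$ have the same integral. So if $\omega_*(0,\cdot)$ is constant, the two functions agree. Then the analytic solutions $\omega$ and $\omega_*$ have the same Cauchy data on $x=0$, and they coincide. \qed

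\section{Minimal M\"obius bands containing a meridian}
Let $v$ be a smooth real function of period $\ell$, and let $M(\mu)$ be the monodromy of
\begin{equation}\label{ODE}
\psi'=B_v(\mu)\psi .
\end{equation}
Put $J=\sigma_+-\sigma_-$ and $K=\sigma_++\sigma_-$. Conjugating $B_v$ by $\sigma$ replaces $\mu$ by $-\mu$, and conjugating by $J$ replaces $\mu$ by $1/\mu$. So $\frac12\tr M$ is an entire function $D_v$ of
$$
E=\tfrac14(\mu+\mu^{-1})^2 .
$$
The unit circle $|\mu|=1$ corresponds to $0\leq E\leq1$, and there $|D_v|\leq1$. Real $\mu$ corresponds to $E\geq1$.

The system \eqref{ODE} is not a self-adjoint eigenvalue problem. Nevertheless, under the closing conditions that arise here, half of its spectrum is real. The proof is a counting argument modeled on the one for Sturm--Liouville operators \cite{PT}.

\begin{lem}\label{CountLem}
Put $s(t)=\int_0^te^v$ and $\vartheta(t)=\int_0^te^{-v}$. Suppose $s(\ell)=2\pi$ and $\vartheta(\ell)=2\pi n$, where $n\in\set{1,2}$. If $n=2$, suppose also that $\int_0^\ell e^{i(s-\vartheta)}s'\,dt=0$. Let $\epsilon=(-1)^{n+1}$. Then all complex zeros of $D_v-\epsilon$ lie in $\set0\cup[1,\infty)$. On $(-\infty,0)$ we have $D_v>\epsilon$ and $D_v'<0$.
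\end{lem}
\begin{proof}
Put $h=\epsilon D_v-1$. Zeros are counted with multiplicity.

\smallskip
\emph{The total number of zeros.} For large $|\mu|$ make the periodic substitution
$$
\psi=\mathrm{diag}(e^{-v/2},e^{v/2})\Big(I-\frac{v'}{2\mu}K\Big)\chi .
$$
Since $[J,K]=2\sigma$, it turns \eqref{ODE} into $\chi'=\big(\frac\mu2J+O(|\mu|^{-1})\big)\chi$. Gronwall's inequality gives
\begin{equation}\label{Asymp}
D_v(E)=\cos(\ell\sqrt E)+O\big(|E|^{-1/2}e^{\ell|\mathrm{Im}\sqrt E|}\big).
\end{equation}
Let $N$ be a large integer with $N\equiv n+1\pmod2$, and let $\mathbb D_N$ be the disk $\ell|E|^{1/2}<(N+1)\pi$. On its boundary $|\epsilon\cos(\ell\sqrt E)-1|$ is at least a fixed multiple of $e^{\ell|\mathrm{Im}\sqrt E|}$. By Rouch\'e's theorem, $h$ has as many zeros in $\mathbb D_N$ as $\epsilon\cos(\ell\sqrt E)-1$ does. That number is $N+1$.

\smallskip
\emph{Zeros in $[1,\infty)$.} For $\mu\geq1$ the system is real. Let $\varrho(E)$ be its rotation number, that is, the mean clockwise angle swept per period by a non-zero real solution. It is continuous in $E$. If $\varrho\notin\pi\mathbb Z$ then $D_v=\cos\varrho$, and if $\varrho=j\pi$ then $(-1)^jD_v\geq1$. Since $B_v(1)=(\cosh v)J$, we have $\varrho(1)=(n+1)\pi$ and $h(1)=0$. The substitution above is real and homotopically trivial, so $\varrho=\ell\sqrt E+o(1)$ as $E\to\infty$.

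For $j\geq n+1$ let $E_j>1$ be the first point where $\varrho=(j+\frac12)\pi$. The $E_j$ increase, $h(E_j)=-1$, and $E_N\in\mathbb D_N$. Let $j>n+1$ with $j\equiv n+1\pmod 2$. Then $\varrho=j\pi$ somewhere in $(E_{j-1},E_j)$, and $h\geq0$ at that point. So $h$ has at least two zeros in this interval.

There are also two zeros in $[1,E_{n+1})$. Indeed, $h\leq0$ on $[0,1]$. So either the zero at $1$ is multiple, or $h$ is positive just to the right of $1$ and vanishes again before $E_{n+1}$. Altogether we have found $N+1-n$ zeros in $\mathbb D_N\cap[1,\infty)$.

\smallskip
\emph{The zero at $E=0$.} For $\mu=e^{i\phi}$ we have $E=\cos^2\phi$ and
$$
B_v=(\cos\phi\cosh v)J-i(\sin\phi\sinh v)K .
$$
At $\phi=\pi/2$ the fundamental solution is $\exp(-i\gamma K)$, where $\gamma=\frac12(s-\vartheta)$. As $\gamma(\ell)=(1-n)\pi$, we get $M=\epsilon I$ and $h(0)=0$.

Now let $n=2$. Since $J$ and $K$ anticommute and $\cosh v=s'-\gamma'$, at $\phi=\pi/2$ we have
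$$
M^{-1}\partial_\phi M=-\int_0^\ell(s'-\gamma')\exp(2i\gamma K)\,dt\ J=0 .
$$
Here the $s'$ term vanishes by hypothesis, and the $\gamma'$ term is the integral of the derivative of a periodic function. So $2(D_v+1)=\det(M+I)=O(|\phi-\pi/2|^4)=O(E^2)$. In both cases, then, $h$ vanishes to order at least $n$ at $0$.

\smallskip
\emph{Conclusion.} We have found all $N+1$ zeros in $\mathbb D_N$, for arbitrarily large $N$. This proves the first claim. By \eqref{Asymp}, $D_v$ has order $\frac12$, so Hadamard's theorem gives
$$
D_v-\epsilon=\mathrm{const}\cdot E^n\prod_i(1-E/a_i),\qquad a_i\geq1 .
$$
On $(-\infty,0)$ this function does not vanish and its logarithmic derivative is negative. It is positive there, since $D_v\to+\infty$ as $E\to-\infty$ by \eqref{Asymp}.
\end{proof}

\begin{prop}\label{RigidProp}
Suppose that $\omega$ is even in $y$, that $k=2$, and that $m=m'=1$ in Lemma \ref{MeridianLem}. Then $\omega(0,\cdot)$ is constant and, up to symmetry, $\Sigma=\Sigma_{LB}$.
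\end{prop}
\begin{proof}
Let $D_x$ and $D_y$ be half the traces of $M_{(2L_1,0)}$ and $M_{(0,2L_2)}$. We have $\omega_y=0$ on $y=0$ and $\omega_x=0$ on $x=0$. Replacing $\mu$ by $-i\mu$ replaces $E$ by $1-E$. So \eqref{XY} gives
$$
D_x(E)=D_{\omega(\cdot,0)}(1-E),\qquad D_y(E)=D_{\omega(0,\cdot)}(E).
$$
Lemma \ref{CountLem} applies to $\omega(\cdot,0)$ with $n=1$, because $m=m'=1$. It applies to $\omega(0,\cdot)$ with $n=2$, by Lemma \ref{BdryLem}. We obtain:
\begin{itemize}
\item[(i)] the zeros of $D_x-1$ lie in $(-\infty,0]\cup\set1$, and $D_x>1$ on $(1,\infty)$;
\item[(ii)] the zeros of $D_y+1$ lie in $\set0\cup[1,\infty)$, and $D_y'<0$ on $(-\infty,0)$.
\end{itemize}

Let $\xi$ be the Killing field of Lemma \ref{PKFLem}. If $\xi(\mu_0)$ vanishes at one point of $\Real^2$, it vanishes everywhere, and $\xi/(\lambda-\mu_0^2)$ is again a polynomial Killing field. After finitely many such divisions we obtain a polynomial Killing field $\eta$ with $\eta(\mu)\neq0$ for all $\mu\in\mathbb C^*$. For $|\mu|=1$ the matrix $\xi(\mu)$ is skew-Hermitian, so by continuity $\eta(\mu)$ is normal. As $\eta$ is $\Lambda$-periodic, its value at the origin commutes with every $M_\tau$.

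Suppose $\det\eta(\mu_0)=0$, and let $E_0$ correspond to $\mu_0$. Then $\eta(\mu_0)$ is nilpotent and non-zero. It is not normal, so $E_0\notin[0,1]$. Each $M_\tau(\mu_0)$ is $\pm1$ times a unipotent matrix, and the sign is a character of $\Lambda$. Since
$$
(2L_1,0)+(0,2L_2)=2(L_1,L_2)\in2\Lambda ,
$$
we conclude that $D_x(E_0)=D_y(E_0)=\pm1$.

If the common value were $-1$, then (ii) would give $E_0>1$, and (i) would give $D_x(E_0)>1$. So the common value is $1$, and $E_0<0$ by (i). By (ii), there is at most one such $E_0$, and it is a simple zero of $D_y^2-1$. It corresponds to two values of $\lambda$, and $dE/d\lambda\neq0$ at both.

Since $\eta$ is traceless and never zero, at the origin $M_{(0,2L_2)}=D_yI+f\eta$ with $f$ holomorphic on $\mathbb C^*$. Taking determinants gives $1-D_y^2=f^2\det\eta$. Therefore $\det\eta$, as a Laurent polynomial in $\lambda$, has at most two zeros in $\mathbb C^*$, counted with multiplicity.

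Write $\eta=\sum_{j=a}^b\eta_j\mu^j$ with $\eta_a,\eta_b\neq0$. Apply Lemma \ref{FormalLem}(2) to $\eta$ and to $\eta^*$. It shows that $a$ and $b$ are odd and that, for non-zero constants $c_1,c_2$,
$$
\eta_b=c_1U_1,\quad\eta_{b-1}=c_1\omega_z\sigma,\qquad\eta_a=-c_2V_1,\quad\eta_{a+1}=c_2\omega_{\bar z}\sigma .
$$
In particular $\det\eta$ has exactly $b-a$ zeros in $\lambda\in\mathbb C^*$, so $b-a\in\set{0,2}$. In either case $\omega_z=c\,\omega_{\bar z}$ for a constant $c$.

On $x=0$ we have $\omega_z=-\omega_{\bar z}$. So if $c\neq-1$, then $\omega(0,\cdot)$ is constant. If $c=-1$, then $\omega$ depends only on $y$. In that case $m=m'$ gives $\omega(0,0)=0$. Since also $\omega_y(0,0)=0$, \eqref{SG} gives $\omega\equiv0$, which contradicts $k=2$.

Thus $\omega(0,\cdot)$ is constant. Lemma \ref{BdryLem} gives $e^{-2\omega(0,\cdot)}=2$ and determines $L_2$. The Lawson band has the same Cauchy data on $x=0$, and hence the same $\omega$. Finally, $m=1$ determines $L_1$.
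\end{proof}

\appendix
\section{Index of the ruled bands}
In \cite[Proposition B.1]{BKindex} the index of $\bar\tau_{1,k}$ is bounded from above for all $k$. It is computed there for $k=2$ and, with computer assistance, for $k=4$. Lemma \ref{NodalLem} gives the exact value in general.

\begin{prop}\label{RuledProp}
For every even $k\geq2$, $\ind(\bar\tau_{1,k})=k$.
\end{prop}
\begin{proof}
By Lemma \ref{NodalLem} the index is at least $k$. For the upper bound use the coordinates \eqref{Ruled}. The metric is $dx^2+\kappa^2dy^2$ with $\kappa^2=\cos^2x+k^2\sin^2x$, and
$$
\bn=\kappa^{-1}(ik\sin x\,e^{iy},\ -i\cos x\,e^{iky}).
$$
Normal fields decompose into modes $f(x)e^{ily}$ with $f(0)=f(\pi)=0$ and $f(\pi-x)=(-1)^{l+1}f(x)$. On each mode $Q$ is a Sturm--Liouville form $Q_l$, which is strictly increasing in $|l|$. Rotations of $\Sph^3$ give the Jacobi functions
$$
\kappa^{-1}\sin x\cos x\qquad\text{and}\qquad\kappa^{-1}(\cos^2x+k\sin^2x)\,e^{i(k+1)y}.
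$$
The first has exactly one zero in $(0,\pi)$, so the second Dirichlet eigenvalue of $Q_0$ is zero. Hence each $Q_l$ has at most one negative eigenvalue. Its eigenfunction is symmetric about $\pi/2$, so it contributes only for odd $l$. The profile of the second Jacobi function is positive on $[0,\pi]$, so $Q_l>0$ for $|l|\geq k+1$. There are $k$ odd integers $l$ with $|l|<k+1$.
\end{proof}

\section{Problems}
The flows of Section 4 are available because the Schwarz double of a M\"obius band is covered by a torus. Higher genus seems to need a different idea. By Theorem \ref{MainThm} and \cite{BKindex}, Conjecture \ref{FullConj} is now equivalent to a negative answer to the following.
\begin{ques}
Can a non-orientable minimal surface bounded by $C$ with at least two cross-caps have index two?
\end{ques}
Theorem \ref{MainThm} characterizes equality in $\ind\geq|e|$ only for $|e|=2$.
\begin{ques}
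If a minimal M\"obius band bounded by $C$ has $\ind=|e|\geq4$, must it be $\bar\tau_{1,|e|}$ up to symmetry?
\end{ques}

\end{document}
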